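\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\T}{\Theta}
\newcommand{\D}{\Delta}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}

\begin{document}

\title[The theta embedding and its tangent spaces]{The theta embedding of the moduli space of rank two bundles and its tangent spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-hyperelliptic curve of genus at least four, the moduli space of rank two bundles with trivial determinant is embedded in $|2\Theta|$. This is due to Brivio and Verra on the stable locus and to van Geemen and Izadi along the singular locus. We give a short proof of both parts, and of van Geemen and Izadi's description of the embedded tangent spaces at the singular points. A stable bundle is recovered from its theta divisor by means of Max Noether's theorem. At a singular point, Hecke modifications give an explicit basis of the tangent space.
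\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

Throughout, $C$ is a smooth connected projective complex curve which, unless stated otherwise, is non-hyperelliptic of genus $g\geq 4$. The effective line bundles of degree $g-1$ form the divisor $\T\subset \Pic^{g-1}C$. We write $\cM$ for the moduli space of semistable rank two bundles on $C$ with trivial determinant. Its smooth points are the stable bundles, and its singular points are the classes of the split bundles $\xi\oplus\xi^{-1}$, $\xi\in\Pic^0C$. For $E\in\cM$ the locus
\[
D_E=\{L\in\Pic^{g-1}C:\ h^0(E\otimes L)>0\}
\]
is in a natural way a member of $|2\T|$, and one obtains a morphism \cite{raynaud, beauville88}
\[
\D:\cM\lra|2\T|,\qquad E\longmapsto D_E .
\]
Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{main}
For every non-hyperelliptic curve of genus $g\geq4$, the map $\D$ is a closed embedding.
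\end{theorem}

Curves of genus $2$ and $3$ were treated by Narasimhan and Ramanan \cite{nr69, nr87}. Beauville \cite{beauville88} showed that $\D$ is birational onto its image for non-hyperelliptic curves, and Laszlo \cite{laszlo94} obtained Theorem \ref{main} for a general curve. Since $\D$ is proper, the full statement is the conjunction of the next two theorems. The first was proved by Brivio and Verra \cite{bv}, through a study of quadrics of rank six and a rigidity argument. The second was proved by van Geemen and Izadi \cite{vgi}, using Bertram's extension spaces and bundles with two and three sections. See \cite[\S3]{beauville06} for a survey. We prove them in \ref{pfstable} and \ref{pfsplit}, assuming no result from either paper.

\begin{theorem}\label{stable}
The map $\D$ is injective, and its differential is injective at every stable bundle.
\end{theorem}

\begin{theorem}\label{split}
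The differential of $\D$ is injective at $\xi\oplus\xi^{-1}$ for every $\xi\in\Pic^0C$.
\end{theorem}

Van Geemen and Izadi also determined the embedded tangent space $\bT_\xi\subset|2\T|$ to $\D(\cM)$ at $\D(\xi\oplus\xi^{-1})$. Put $\T_\xi=\{L: h^0(\xi\otimes L)>0\}$. As in \cite{vgi}, $\Sing(\T_\xi)$ carries the scheme structure of the translate of $W^1_{g-1}$. It is reduced unless $g=4$ and $C$ has only one $g^1_3$ (see \ref{reduced}). We prove in \ref{pftangent}:

\begin{theorem}\label{tangent}
For every $\xi\in\Pic^0C$,
\[
\bT_\xi=\{D\in|2\T|:\ \Sing(\T_\xi)\subset D\}.
\]
In other words, $\bT_\xi$ is the annihilator of the span of $\Sing(\T_\xi)$ in $|2\T|^*$.
\end{theorem}

Together these statements contain Theorems 1--4 of \cite{vgi}. The complement in that paper on the Pl\"ucker embedding of $Gr(3,H^0(\omega))$ is not needed here, and we do not reprove it.

The idea for Theorem \ref{stable} is as follows. The tangent hyperplane to $D_E$ at a suitable point gives a canonical divisor $Z$, and $E$ is obtained by gluing two line bundles along $Z$. If another bundle has the same theta divisor, the ratio of the two gluings is a function on $Z$ which preserves the restrictions of holomorphic differentials. By Noether's theorem such a function is constant. The same argument over the dual numbers treats the differential.

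For Theorems \ref{split} and \ref{tangent} we keep the plan of \cite{vgi}, which is to compare dimensions with Laszlo's formula for the Zariski tangent spaces of $\cM$. The use of the surface $\xi+C-C$ comes from \cite{vgi}, as does the use of the exact sequence \eqref{resol}, which appears in Green's work \cite{green}. The two dimension counts, which take up most of \cite{vgi}, are done differently. The lower bound comes from an explicit basis, and the upper bound from the K\"unneth formula, as in Macdonald \cite{macdonald}.

The bundles $E_{pqr}$ in our basis were introduced, by another construction, by Pauly and Previato \cite{pp}. They used them to shorten one step of \cite{vgi}, and showed that their theta divisors contain the set $\Sing(\T)$. The computation at the end of \ref{trivial} is the one in Petri's analysis of the canonical ring \cite[III.3]{acgh}. Martens' theorem is already used to control subbundles in \cite{bv}. Restriction of $D_E$ to translates of $C-C$ is familiar from the theory of Szeg\H{o} kernels \cite{bzb}. Hitching and Hoff \cite{hh} give a different reconstruction, from tangent cones, which applies to general bundles.

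\section{The theta function of a bundle}

This section fixes notation and recalls the standard facts that we use.

\subsection{}\label{classical}
We write $\omega$ for the canonical bundle and $J$ for $\Pic^{g-1}C$, and we often omit the sign $\otimes$. For $N\in\Pic^gC$ we let $C_N\subset J$ be the curve $\{N(-x):x\in C\}$. Besides Clifford's theorem and the base point free pencil trick, we use three classical theorems on non-hyperelliptic curves \cite[III.1, III.2, IV.5]{acgh}.
\begin{itemize}
\item (General position.) If $P$ is a general effective divisor of degree $g-2$, then $|\omega(-P)|$ is a pencil without base points.
\item (Noether.) The multiplication map $S^2H^0(\omega)\to H^0(\omega^2)$ is surjective.
\item (Martens.) If $0<2r\leq d\leq g-1$, then $\dim W^r_d\leq d-2r-1$.
\end{itemize}

\subsection{The matrix of a bundle}\label{matrix}
Let $E$ be a vector bundle of degree zero and $B$ an effective divisor of large degree. After the choice of a Poincar\'e bundle, the maps
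\[
H^0(EL(B))\lra H^0(EL(B)|_B),\qquad L\in J,
\]
form a homomorphism between two bundles of the same rank on $J$. Its kernel and cokernel at $L$ are $H^0(EL)$ and $H^1(EL)$. We call it the \emph{matrix} of $E$ and denote its determinant by $\theta_E$.

For a line bundle $\xi$, the determinant defines $\T_\xi$ and the submaximal minors define the scheme $\Sing(\T_\xi)$. If $E$ has rank two and trivial determinant, $\theta_E$ is an element of $H^0(2\T)$, defined up to a non-zero scalar. For $E$ semistable it is non-zero and its divisor is $D_E$. Applied to families, this construction defines $\D$.

\subsection{}\label{facts}
Let $E$ have rank two and trivial determinant, so that $E^*\cong E$.
\begin{enumerate}
\item[(a)] By Serre duality, $h^0(EL)=h^0(E\omega L^{-1})$ for $L\in J$.
\item[(b)] If $h^0(EL)\geq2$, then $\theta_E$ vanishes doubly at $L$. If $h^0(EL)=1$, and $s,t$ generate $H^0(EL)$ and $H^0(E\omega L^{-1})$, then the differential of $\theta_E$ at $L$ is, up to a unit, $s\wedge t\in H^0(\omega)=T^*_LJ$. Indeed, near $L$ the matrix reduces to one of size $h^0(EL)$ which vanishes at $L$, and whose derivative along $v\in H^1(\cO)$ is the cup product $v:H^0(EL)\to H^1(EL)$.
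\item[(c)] Let $N\in\Pic^gC$ with $H^1(EN)=0$, and let $u,u'$ be a basis of $H^0(EN)$. Then $\theta_E|_{C_N}$ is, up to a unit, $u\wedge u'\in H^0(N^2)$. Indeed, the evaluation map $H^0(EN)\to EN|_x$ computes the cohomology of $EN(-x)$.
\end{enumerate}
The formulas in (b) and (c) hold, for the same reasons, for a family of bundles over $R=\bC[\epsilon]/(\epsilon^2)$. In (b) one assumes that $h^0=1$ on the closed fibre and that $\theta_E(L)=0$ in $R$. The two spaces of sections are then free $R$-modules of rank one.

\section{Stable bundles}

\subsection{}\label{good}
Here we prove Theorem \ref{stable}. Let $E$ be stable. Call $L\in D_E$ a \emph{good point} if $L^2\not\cong\omega$ and no non-zero section of $EL$ or of $E\omega L^{-1}$ has a zero. We first recover $E$ from $D_E$ with the help of a good point, and then show that good points exist.

At a good point $h^0(EL)=1$, because two sections of $EL$ are always dependent in some fibre. The generators $s\in H^0(EL)$ and $t\in H^0(E\omega L^{-1})$ define non-isomorphic line subbundles of $E$, so $\sigma=s\wedge t\in H^0(\omega)$ is non-zero. Let $Z$ be the divisor of $\sigma$, which need not be reduced. Then $t|_Z=\rho\, s|_Z$ for an invertible section $\rho$ of $\omega L^{-2}|_Z$, and $u\mapsto(s\wedge u,t\wedge u)$ is an isomorphism of sheaves
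\begin{equation}\label{glue}
EL\ \cong\ \{(b,a)\in L^2\oplus\omega:\ a|_Z=\rho\, b|_Z\}.
\end{equation}
To check this, take a local frame $s,w$ with $s\wedge w=1$. Then $t=\tilde\rho s+\sigma w$, where $\tilde\rho$ lifts $\rho$, and the map sends $xs+yw$ to $(y,\tilde\rho y-\sigma x)$. This computation needs only that $s$ has no zeros and that $s\wedge t=\sigma$. It is also valid over $\bC[\epsilon]/(\epsilon^2)$.

\subsection{Lemma.}\label{noether}
{\it Let $\Lambda$ be the image of $H^0(\omega)$ in $H^0(\omega|_Z)$. If $\phi\in H^0(\cO_Z)$ and $\phi\Lambda\subset\Lambda$, then $\phi$ is constant.}

\ts
The pairing $\langle\psi,q\rangle=\sum_{z\in Z}\Res_z(\psi q/\sigma)$ between $H^0(\cO_Z)$ and $H^0(\omega^2|_Z)$ is perfect. The image of $H^0(\omega^2)$ in $H^0(\omega^2|_Z)$ has dimension $2g-3$, so by the residue theorem it is the hyperplane $1^\perp$. By Noether's theorem it is spanned by $\Lambda\cdot\Lambda$, and is therefore preserved by $\phi$. Thus $\langle\phi,q\rangle=\langle1,\phi q\rangle=0$ for all $q\in1^\perp$, and $\phi$ is a multiple of $1$.
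\qed

\subsection{Proposition.}\label{recover}
{\it Suppose that $D_E$ has a good point $L$. Let $R$ be $\bC$ or $\bC[\epsilon]/(\epsilon^2)$, and let $F$ be a family over $R$ of semistable rank two bundles with trivial determinant. If $\theta_F$ is a unit multiple of $\theta_E$, then $F\cong E\otimes_\bC R$.}

\ts
We keep the notation of \ref{good}. For $p\in C\setminus Z$ we have $t(p)\neq0$, so $H^1(EL(p))=0$ by duality. Complete $s$ to a basis $s,u_p$ of $H^0(EL(p))$, and put
\[
b_p=s\wedge u_p\in H^0(L^2(p)),\qquad a_p=t\wedge u_p\in H^0(\omega(p))=H^0(\omega).
\]
We claim that $\sigma$ and the $a_p$ span $H^0(\omega)$. The line bundle $\eta=L^2\omega^{-1}$ is non-trivial of degree zero, and we have the exact sequence
\[
0\lra\eta\stackrel{t}{\lra}EL\stackrel{t\wedge}{\lra}\omega\lra0 .
\]
Its coboundary gives an injection $H^0(\omega)/\bC\sigma\to H^1(\eta)$, which is an isomorphism because both sides have dimension $g-1$. Twisting the sequence by $p$ shows that the image of $a_p$ spans the kernel of $H^1(\eta)\to H^1(\eta(p))$. These kernels span $H^1(\eta)$, since a section of $\omega\eta^{-1}$ which vanishes on $C\setminus Z$ is zero. This proves the claim. As $a_p=\rho b_p$ on $Z$ and $|\omega|$ has no base points, it follows that the $b_p$ have no common zero on $Z$.

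Now we turn to $F$. By \ref{facts}(b), $D_E$ is smooth at $L$, and $H^0(FL)$ and $H^0(F\omega L^{-1})$ have generators $s',t'$ with $s'\wedge t'=\sigma$. In particular $s'$ and $t'$ have no zeros outside $Z$, and for $p\notin Z$ we obtain as before a basis $s',u'_p$ of $H^0(FL(p))$. By \ref{facts}(c), with $N=L(p)$, we can scale $u'_p$ so that
\[
s'\wedge u'_p=b_p .
\]
Hence $s'$ has no zeros on $Z$ either. So $t'=\rho's'$ on $Z$ for some $\rho'$, and $FL$ is given by \eqref{glue} with $\rho'$ in place of $\rho$. On $Z$ we have
\[
(\rho'/\rho)\,a_p=\rho'b_p=t'\wedge u'_p ,
\]
and $t'\wedge u'_p$ belongs to $H^0(\omega(p))\otimes R=H^0(\omega)\otimes R$. By the claim, $\rho'/\rho$ maps $\Lambda$ into $\Lambda\otimes R$. Applying Lemma \ref{noether} to each coefficient, we get $\rho'=c\rho$ with $c\in R$.

If $c$ were not a unit, then on the closed fibre $F_0$ the section $t'$ would vanish on $Z$. It would give a non-zero map $L\to F_0$, contradicting semistability. So $(b,a)\mapsto(b,ca)$ is an isomorphism from $EL\otimes_\bC R$ to $FL$.
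\qed

\subsection{Lemma.}\label{exists}
{\it For every stable $E$, the divisor $D_E$ has a good point.}

\ts
Let $\Sigma\subset J$ be the closed set of those $L$ for which some non-zero section of $EL$ has a zero, and let $\iota(L)=\omega L^{-1}$. We need a component $Y$ of $D_E$ such that neither $Y$ nor $\iota Y$ lies in $\Sigma$. Put $\deg Y=Y\cdot C_N$. Then $\deg\iota Y=\deg Y$, and $\deg D_E=2g$ is not divisible by $g-1$, because $g\geq4$. It is therefore enough to show that $g-1$ divides $\deg Y$ for every component $Y\subset\Sigma$.

Each point of such a $Y$ is of the form $A(P)$, where $A^{-1}$ is a line subbundle of $E$ and $P>0$. By stability $\deg A\geq1$. Hence there is an irreducible family of line subbundles $A^{-1}\subset E$ of some degree $-d$, with $1\leq d\leq g-2$, such that the closure $X\subset\Pic^dC$ of the set of the $A$'s satisfies $Y\subset X+W_{g-1-d}$. The right side is irreducible and lies in $D_E$, so it equals $Y$. The tangent space to the Quot scheme at $A^{-1}\subset E$ is $H^0(A^2)$. Thus
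\[
d\ \leq\ \dim X\ \leq\ h^0(A^2)\qquad\text{for all }A\in X.
\]

Suppose that $d\geq2$, and put $m=\min(d,g-1-d)$. By Riemann--Roch, one of the finite maps $A\mapsto A^2$, $A\mapsto\omega A^{-2}$ sends $X$ into $W^{m-1}_{2m}$. For $m\geq2$ this variety has dimension at most $1$, by Martens' theorem. So $m=1$ and $d=g-2\leq\dim W_2=2$. Thus $g=4$, and $X$ is a component of $\{A:\omega A^{-2}\in W_2\}$. This \'etale cover of the smooth surface $W_2$ is connected, because $H_1(W_2,\bZ)$ surjects onto $H_1(\Pic^2C,\bZ)$. It therefore equals $X$, and $Y$ is invariant under translation by the points of order two. The sections vanishing on $Y$ then form a non-zero proper subspace of $H^0(2\T)$ which is invariant under the theta group. This is impossible, since that group acts irreducibly \cite[\S1]{mumford}.

Hence $d=1$, and $\dim X=1$ because $C$ is not hyperelliptic. Take $N\in\Pic^gC$ general. Then $h^0(EN)=2$, since $D_E\neq J$. Moreover $C_N$, being a general translate, meets $Y$ transversally, and only at points where $L\mapsto h^0(EL)$ takes its generic value on $Y$. The set $\Gamma=\{x:N(-x)\in Y\}$ has $\deg Y$ elements.

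Call an effective divisor $S$ of degree $g-1$ a \emph{block} if $N(-S)\in X$. Since $Y=X+W_{g-2}$, the set $\Gamma$ is the union of the supports of the blocks. Blocks are reduced, because the bundles $A(S)$ with $A\in X$ and $S$ non-reduced form a family of dimension at most $g-1$. Each block is the zero divisor of a section of $EN$, because by stability a non-zero section of $EA$ has no zeros.

If two distinct blocks had a common point $x$, we would have $h^0(EN(-x))=2$. By the choice of $N$ this would hold for every $x\in\Gamma$. All sections of $EN$ would then vanish on $\Gamma$, and both blocks would be equal to $\Gamma$. So the blocks partition $\Gamma$, and $g-1$ divides $\deg Y$.
\qed

\subsection{Proof of Theorem \ref{stable}}\label{pfstable}
Let $E$ be stable. By Lemma \ref{exists}, Proposition \ref{recover} applies to $E$. The case $R=\bC$ shows that $E$ is the only point in its fibre. The case $R=\bC[\epsilon]/(\epsilon^2)$ shows that a first order deformation of $E$ killed by ${\rm d}\D$ is trivial. Finally, $\D(\xi\oplus\xi^{-1})=\T_\xi+\T_{\xi^{-1}}$ determines $\{\xi,\xi^{-1}\}$, because $\T$ is irreducible and no non-zero translation preserves it.
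\qed

\section{Hecke modifications of a split bundle}

\subsection{}\label{V}
In this section we produce tangent vectors at $\xi\oplus\xi^{-1}$. Tensoring with a line bundle of order two is an automorphism of $\cM$ which corresponds to a translation on $|2\T|$. So from now on we assume that either $\xi^2\not\cong\cO$ or $\xi=\cO$.

By Laszlo \cite{laszlo96}, the Zariski tangent space to $\cM$ at $E=\xi\oplus\xi^{-1}$ has dimension
\[
n_\xi=g+(g-1)^2\quad\text{if }\xi^2\not\cong\cO,\qquad\qquad
n_\cO=\binom{g+1}2+\binom g3 .
\]
This is a count of invariants which does not involve $\D$. By Luna's slice theorem, $\cM$ is \'etale locally the quotient of $H^1({\rm End}_0E)$ by ${\rm Aut}\,E$. In the first case the invariants are generated by $g$ linear forms and $(g-1)^2$ products of two linear forms. In the second case they are generated by the functions $\tr(A_iA_j)$ and $\tr(A_i[A_j,A_k])$ of $g$ traceless $2\times2$ matrices.

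Put $f_0=\theta_{\xi\oplus\xi^{-1}}$. Let $V_\xi\subset H^0(2\T)$ be the subspace containing $f_0$ such that $V_\xi/\bC f_0$ is the image of ${\rm d}\D$ at $\xi\oplus\xi^{-1}$. Then $\dim V_\xi\leq n_\xi+1$, with equality exactly when ${\rm d}\D$ is injective there.

\subsection{}
For distinct points $p,q,r\in C$ we define two bundles with trivial determinant:
\begin{align*}
E_{pq}&=\xi(p-q)\oplus\xi^{-1}(q-p),\\
E_{pqr}&=\ker\bigl(\cO(q+r-p)\oplus\cO(r+p-q)\oplus\cO(p+q-r)\stackrel{+}{\lra}\cO(p+q+r)\bigr).
\end{align*}
Here $+$ is the sum of rational functions. We write $f_{pq}$ and $f_{pqr}$ for their theta functions.

\subsection{Lemma.}\label{hecke}
{\it We have $f_{pq}\in V_\xi$ and $f_{pqr}\in V_\cO$.}

\ts
Let $G$ be a rank two bundle with determinant $\cO(-p_1-\dots-p_k)$, where the $p_i$ are distinct. Given non-zero vectors $v_i\in G(p_i)|_{p_i}$, let $E_v\supset G$ be the bundle obtained by allowing simple poles at the $p_i$ with polar parts in $\bC v_i$. In \ref{matrix}, take $B$ disjoint from the $p_i$. Locally on $J$, the matrix of $E_v$ then consists of fixed columns coming from $H^0(GL(B))$ and of $k$ further columns. The $i$-th of these is well defined modulo the fixed columns and is linear in $v_i$. So $\theta_{E_v}\in H^0(2\T)$ is a multilinear function of $v_1,\dots,v_k$.

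We apply this to
\[
G=\xi(-q)\oplus\xi^{-1}(-p)\quad\text{and}\quad
G=\ker\bigl(\cO(-p)\oplus\cO(-q)\oplus\cO(-r)\stackrel{+}{\lra}\cO\bigr),
\]
with $k=2$ and $k=3$ respectively, and $\xi=\cO$ in the second case. The first family $E_v$ contains $E_{pq}$ and $\xi\oplus\xi^{-1}$. The second contains $E_{pqr}$ and $\ker(\cO^{\oplus3}\to\cO)\cong\cO^{\oplus2}$. In either case let $v^0$ give the bundle $\xi\oplus\xi^{-1}$, complete each $v_i^0$ to a basis $v_i^0,w_i$, and put $v_i=v_i^0+x_iw_i$. Near $x=0$ the bundles $E_v$ are semistable and define a morphism $\mu$ to $\cM$.

If only one $x_i$ is non-zero, $E_v$ still contains $\xi$ or $\xi^{-1}$. This is clear in the first case. In the second, varying the modification at $p$, say, preserves the section $(0,1,-1)$. Thus $\mu$ is constant on the coordinate axes, and the maximal ideal $\mathfrak m$ of $\mu(0)$ satisfies $\mu^*\mathfrak m\subset(x_1,\dots,x_k)^2$.

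Let $\ell,\ell_0$ be linear forms on $H^0(2\T)$ with $\ell(V_\xi)=0$ and $\ell_0(f_0)\neq0$. By the definition of $V_\xi$ we have $\D^*(\ell/\ell_0)\in\mathfrak m^2$. So $\ell(\theta_{E_v})$ vanishes to order at least $4$ at $x=0$. It is a polynomial in $x$ of degree at most $k\leq3$, hence it is zero. By multilinearity $\ell(\theta_{E_v})=0$ for all $v$, and the lemma follows.
\qed

\section{A basis of the tangent space}

\subsection{}\label{rule}
We now select $n_\xi+1$ independent elements among $f_0$, the $f_{pq}$ and the $f_{pqr}$. We use the following rule. Let $P,P'$ be effective divisors of degree $g-1$ with $P+P'\in|\omega|$ and $h^0(P)=1$. Then, for $p\neq q$,
\begin{equation}\label{star}
h^0(P+p-q)>0\quad\Longleftrightarrow\quad q\in P\ \text{ or }\ p\in P'.
\end{equation}
Indeed, by Riemann--Roch, $|P+p|$ is a pencil if $p\in P'$ and consists of $P+p$ alone otherwise.

\subsection{Proposition.}\label{general}
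{\it If $\xi^2\not\cong\cO$, then $f_0$ and the $f_{pq}$ span a space of dimension at least $n_\xi+1$.}

\ts
Let $Q=q_1+\dots+q_{g-1}$ be general, so that $h^0(Q)=1$ and $h^0(\xi^{-2}(Q))=0$. For each $j$ the pencil $|\omega(q_j-Q)|$ has no base points. Choose a reduced member $p_{1j}+\dots+p_{gj}$ of it which does not contain $q_j$, and put
\[
L_0=\xi^{-1}(Q),\qquad L_{ij}=\xi^{-1}(Q-q_j+p_{ij}),\qquad f_{ij}=f_{p_{ij}q_j}.
\]
By \eqref{star}, applied to $P=Q-q_j+p_{ij}$ and $P'=\sum_{k\neq i}p_{kj}$, the bundle $\xi L_{ij}(p_{kl}-q_l)$ has a non-zero section exactly when $(k,l)\neq(i,j)$. The bundle $\xi^{-1}L_{ij}(q_j-p_{ij})=\xi^{-2}(Q)$ has none. Therefore $f_{kl}(L_{ij})\neq0$ exactly when $(k,l)=(i,j)$.

All the $f_{ij}$ vanish at $L_0$. For a general pair $(p,q)$ we have $f_{pq}(L_0)\neq0$, by \eqref{star} for the first summand of $E_{pq}$ and by specializing to $p=q$ for the second. Finally, $f_0$ is non-zero and vanishes at $L_0$ and at all the $L_{ij}$. Evaluating a linear relation first at $L_0$ and then at the $L_{ij}$, we see that $f_0$, $f_{pq}$ and the $f_{ij}$ are independent. Their number is $g(g-1)+2=n_\xi+1$.
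\qed

\subsection{Proposition.}\label{trivial}
{\it Let $\xi=\cO$ and let $p_0,\dots,p_g$ be general points of $C$. The following $n_\cO+1$ sections are linearly independent:
\[
f_0,\qquad f_{p_ip_j}\ \ (0\leq i<j\leq g),\qquad f_{p_ip_jp_k}\ \ (1\leq i<j<k\leq g).
\]}

\ts
Write $f_I$ for the section belonging to a pair or triple $I$ of indices. The bundle $E_{pq}$ contains $\cO(-p)$ and $\cO(-q)$, and $E_{pqr}$ contains $\cO(-p-q)$, $\cO(-q-r)$ and $\cO(-r-p)$. Hence $f_I$ vanishes at every effective divisor of degree $g-1$ which omits at most one of the points $p_i$, $i\in I$. The section $f_0$ vanishes on all of $\T$.

Consider a linear relation among our sections, and put $P=p_1+\dots+p_g$. For $i\geq1$, all of them except $f_{p_0p_i}$ vanish at $\cO(P-p_i)$. That one does not, because $h^0(P-p_0)=0$ and, by \eqref{star}, $h^0(P-2p_i+p_0)=0$. So no $f_{p_0p_i}$ occurs in the relation. As the remaining indices play symmetric roles, it suffices to show that no $f_I$ with $I\supset\{1,2\}$ occurs.

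Put $N=\omega(-p_3-\dots-p_g)$. By \ref{facts}(a) and the first paragraph, $f_0$ and the remaining $f_I$ with $I\not\supset\{1,2\}$ vanish on $C_N$. We compute the restrictions of the others by \ref{facts}(c). Let $\alpha_i$ generate $H^0(\omega(p_i-P))$, so that $\alpha_1,\dots,\alpha_g$ is a basis of $H^0(\omega)$. The pencil $H^0(N)=\langle\alpha_1,\alpha_2\rangle$ has no base points. For $l\geq3$ let $\beta_l=a_l\alpha_1+b_l\alpha_2$ generate $H^0(N(-p_l))$.

A differential with at most one simple pole is holomorphic. Hence the spaces $H^0(N(p_1-p_2))$ and $H^0(N(p_2-p_1))$ are generated by $\alpha_1$ and $\alpha_2$, and $f_{p_1p_2}$ restricts to $\alpha_1\alpha_2$. A section of $E_{p_1p_2p_l}N$ is a triple of differentials $(\gamma_1,\gamma_2,\gamma_3)$ with sum zero, where
\[
\gamma_1\in H^0(N(p_2+p_l-p_1))=\langle\alpha_2,\alpha_l\rangle,\qquad
\gamma_2\in H^0(N(p_l+p_1-p_2))=\langle\alpha_1,\alpha_l\rangle,
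\]
and $\gamma_3\in H^0(N(p_1+p_2-p_l))$. Since $\gamma_3=-\gamma_1-\gamma_2$ is holomorphic, it is a multiple of $\beta_l$. So $H^0(E_{p_1p_2p_l}N)$ has the basis
\[
(\alpha_l,\,-\alpha_l,\,0),\qquad(b_l\alpha_2,\,a_l\alpha_1,\,-\beta_l),
\]
and $f_{p_1p_2p_l}$ restricts to $\alpha_l\beta_l$.

By the pencil trick, the kernel of $H^0(N)\otimes H^0(\omega)\to H^0(N\omega)$ is isomorphic to $H^0(\cO(p_3+\dots+p_g))=\bC$. It is therefore spanned by $\alpha_1\otimes\alpha_2-\alpha_2\otimes\alpha_1$. It follows that $\alpha_1\alpha_2,\ \beta_3\alpha_3,\dots,\beta_g\alpha_g$ are independent, as required.
\qed

\subsection{Proof of Theorem \ref{split}}\label{pfsplit}
By Lemma \ref{hecke} and Propositions \ref{general} and \ref{trivial}, $\dim V_\xi\geq n_\xi+1$. By \ref{V}, equality holds and ${\rm d}\D$ is injective at $\xi\oplus\xi^{-1}$.
\qed

\medskip
This completes the proof of Theorem \ref{main}. It also shows that $\bT_\xi=\bP V_\xi$, and that the sections chosen above form a basis of $V_\xi$.

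\section{The divisors containing $\Sing(\T_\xi)$}

\subsection{}
Let $U_\xi\subset H^0(2\T)$ be the space of sections which vanish on the scheme $\Sing(\T_\xi)$. To prove Theorem \ref{tangent} we show that $U_\xi$ contains $V_\xi$, and then bound its dimension.

\subsection{Lemma.}\label{incl}
{\it We have $V_\xi\subset U_\xi$.}

\ts
Suppose that two bundles of degree zero have a common subsheaf of colength $k$. As in \ref{hecke}, their matrices, of size $m$ say, can be chosen locally to differ in only $k$ columns. By Laplace expansion, the determinant of either one lies in the ideal of minors of size $m-k$ of the other.

Applied to $\xi(p-q)$ and $\xi$, with $k=1$, this gives $f_{pq}\in U_\xi$. Next let $M$ be the matrix of $\cO$, of size $m$. Applied to $E_{pqr}$ and $\cO^{\oplus2}$, with $k=3$, it shows that $f_{pqr}$ lies in the ideal of minors of size $2m-3$ of $M\oplus M$. Each non-zero such minor is a product of two minors of $M$, one of which has size at least $m-1$. So $f_{pqr}\in U_\cO$. Clearly $f_0\in U_\xi$, and thus $U_\xi$ contains a basis of $V_\xi$.
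\qed

\subsection{Proposition.}\label{bound}
{\it We have $\dim U_\xi\leq n_\xi+1$.}

\ts
Put $n=g-1$, let $\pi:C^{(n)}\to J$ be the Abel map, and write $\Omega^p$ for $\Omega^p_{C^{(n)}}$. The differential ${\rm d}\pi:T_{C^{(n)}}\to H^0(\omega)^*\otimes\cO$ is a map between bundles of ranks $n$ and $n+1$. Its maximal minors generate the ideal $\cJ$ of the scheme $\pi^{-1}(W^1_n)$ \cite[IV, Proposition 3.4]{acgh}, which has codimension two by Martens' theorem. By the Hilbert--Burch theorem, the cokernel of ${\rm d}\pi$ is $\cJ\otimes\Omega^n$. Outside $\pi^{-1}(W^1_n)$ the map $\pi$ is an isomorphism onto the smooth locus of $\T$, so $\Omega^n\cong\pi^*\cO(\T)$ by adjunction. Tensoring ${\rm d}\pi$ with $\Omega^n$ gives the exact sequence
\begin{equation}\label{resol}
0\lra\Omega^{n-1}\lra H^0(\omega)^*\otimes\Omega^n\lra\cJ\otimes\pi^*\cO(2\T)\lra0 .
\end{equation}
The first map is the wedge product with the forms in $H^0(\omega)=H^0(\Omega^1)$.

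Translation by $\xi$ identifies $U_\xi$ with the space of sections of $\cO(2\T)\otimes\cP$ vanishing on $W^1_n$, for a certain $\cP\in\Pic^0J$. The pull-back of $\cP$ to $C^n$ is $\eta^{\boxtimes n}$, with $\eta=\xi^{\pm2}$. The sections killed by $\pi^*$ form the one-dimensional space $H^0(\cO(\T)\otimes\cP)$. Put $H^{p,q}=H^q(\Omega^p\otimes\pi^*\cP)$. Twisting \eqref{resol} by $\pi^*\cP$ and taking cohomology, we obtain
\begin{equation}\label{ineq}
\dim U_\xi-1\ \leq\ g\dim H^{n,0}-\dim H^{n-1,0}+\dim\ker\kappa ,
\end{equation}
where $\kappa:H^{n-1,1}\to H^0(\omega)^*\otimes H^{n,1}$ is given by the wedge product.

The bundle $\pi^*\cP$ comes from a unitary local system, whose cohomology on $C^{(n)}$ is the $S_n$-invariant part of its cohomology on $C^n$. By the Hodge decomposition and the K\"unneth formula, $\bigoplus H^{p,q}$ is therefore the $n$-th graded symmetric power of
\[
H^0(\eta)\oplus H^0(\omega\eta)\oplus H^1(\eta)\oplus H^1(\omega\eta).
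\]
The summands have types $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, and the two middle ones are odd.

If $\xi^2\not\cong\cO$, the outer summands vanish and the middle ones have dimension $n$. So
\[
\dim H^{n,0}=1,\qquad H^{n-1,0}=0,\qquad H^{n-1,1}=\textstyle\bigwedge^{n-1}H^0(\omega\eta)\otimes H^1(\eta),
\]
and the right side of \eqref{ineq} is at most $g+(g-1)^2=n_\xi$.

If $\xi=\cO$, write $\bigwedge^i$ for $\bigwedge^iH^0(\omega)$. Then $H^{n,0}=\bigwedge^n$, $H^{n-1,0}=\bigwedge^{n-1}$, and
\[
\textstyle
H^{n-1,1}=\bigl(\bigwedge^{n-1}\otimes\, H^1(\cO)\bigr)\oplus\bigl(\bigwedge^{n-2}\otimes\, H^1(\omega)\bigr),
\qquad H^{n,1}=\bigwedge^{n-1}\otimes\, H^1(\omega).
\]
The wedge product of two holomorphic forms on $C$ is zero. Hence on the first summand $\kappa$ is, up to sign, the identity of $\bigwedge^{n-1}$ tensored with the Serre duality isomorphism $H^1(\cO)\to H^0(\omega)^*\otimes H^1(\omega)$. So $\dim\ker\kappa=\dim\bigwedge^{n-2}=\binom g3$, and the right side of \eqref{ineq} is $g^2-\binom g2+\binom g3=n_\cO$.
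\qed

\subsection{Proof of Theorem \ref{tangent}}\label{pftangent}
By \ref{pfsplit}, $\bT_\xi=\bP V_\xi$ and $\dim V_\xi=n_\xi+1$. Lemma \ref{incl} and Proposition \ref{bound} now give $V_\xi=U_\xi$.
\qed

\subsection{Remark.}\label{reduced}
Unless $g=4$ and $C$ has only one $g^1_3$, the scheme $W^1_{g-1}$ is reduced, so that Theorem \ref{tangent} may be read set-theoretically. We recall the argument. The scheme is determinantal of the expected dimension $g-4$, hence Cohen--Macaulay. It therefore suffices that the Petri map be injective at a general point of each component \cite[IV.3, IV.4]{acgh}. Such a point has exactly two independent sections, and is of the form $A(P)$, with $|A|$ a pencil without base points and $P$ a general effective divisor of some degree $b\geq0$. By the pencil trick, the kernel of the Petri map is $H^0(\omega A^{-2}(-P))$. If it is non-zero, then $\omega A^{-2}$ has degree $2b<2g-2$ and more than $b$ independent sections, so $A^2\cong\omega$ by Clifford's theorem. The component is then a point, so $g=4$ and $A$ is the only $g^1_3$.

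\end{document}
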